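% Claude. Autonomous unpublished manuscript
\magnification\magstep1

\centerline{\bf A Short Proof of the Monge-Amp\`ere Formula for a Maximum}

\bigskip
\bigskip

The basic operators of pluri-potential theory are the powers $v\mapsto(dd^cv)^n$, where $d^c=i(\bar\partial-\partial)$. On an open set $E\subset{\bf C}^N$, the power $n=N$ is the complex Monge-Amp\`ere operator. For $v$ of class $C^2$ these powers are differential forms. Bedford and Taylor [BT] gave them a meaning as positive currents when $v$ is only continuous and pluri-subharmonic (psh).

The simplest functions for which currents are needed are maxima of finitely many smooth ones, since mass may then collect where two or more of the functions agree. B\l ocki [B] found an identity for the powers of $dd^c\max(u_1,u_2)$. Bedford and Ma`u [BM] computed the powers explicitly for any number of smooth functions, and the pluri-harmonic case of their formula is applied in [HM]. The purpose of this note is to give a short proof of the formula of [BM].

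We keep the notation of that paper. Let $u_1,\dots,u_m$ be real functions of class $C^2$ on $E$, and put $u:=\max(u_1,\dots,u_m)$. For nonempty $J=\{j_1<\cdots<j_\ell\}\subset\{1,\dots,m\}$, let $E_J$ be the set of points where the maximum is attained by exactly those $u_j$ with $j\in J$. The coefficients of $(dd^cu)^n$ are measures, so
$$(dd^cu)^n=\sum_J(dd^cu)^n|_{E_J}.\eqno(1)$$
The summands will be expressed by means of the forms
$$\delta^c_J:=d^c(u_{j_1}-u_{j_2})\wedge\cdots\wedge d^c(u_{j_{\ell-1}}-u_{j_\ell}),\eqno(2)$$
$$\sigma^n_J:=\sum_{\beta_1+\cdots+\beta_\ell=n}(dd^cu_{j_1})^{\beta_1}\wedge\cdots\wedge(dd^cu_{j_\ell})^{\beta_\ell},\eqno(3)$$
where $\delta^c_J=1$ if $\ell=1$, and $\sigma^n_J=0$ if $n<0$. We call $E_J$ {\it smooth} if the differences in (2) are defining functions for it, as they are taken to be in [BM]. That is, their differentials are linearly independent at each point of $E_J$. The current of integration $[E_J]$ is then taken with an orientation which makes $\delta^c_J\wedge[E_J]$ positive (one is supplied by Lemma 3).

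\proclaim Theorem 1. Let $u_1,\dots,u_m\in C^2(E)$. For each smooth stratum $E_J$ and each $n\ge0$,
$$(dd^cu)^n|_{E_J}=\sigma_J^{n-|J|+1}\wedge\delta^c_J\wedge[E_J].\eqno(4)$$
In particular, when every stratum is smooth,
$$(dd^cu)^n=\sum_{1\le|J|\le n+1}\sigma_J^{n-|J|+1}\wedge\delta^c_J\wedge[E_J].\eqno(\star)$$

Formula $(\star)$, for functions of class $C^3$, is Theorem 1 of [BM]. It is proved there by induction on $n$: one integrates by parts on every stratum, and then matches the boundary terms and orientations of adjacent strata. Here we look at a single stratum and do not use Stokes' Theorem on it. Our starting point is the identity
$$dd^c(u-u_1)\wedge\cdots\wedge dd^c(u-u_m)=0,\eqno(5)$$
which reflects the fact that at each point one of the functions $u-u_j$ is zero. It gives a linear recurrence for the currents $(dd^cu)^n|_{E_J}$. The initial values turn out to be $0,\dots,0,\delta^c_J\wedge[E_J]$, and (4) is the solution.

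For $m=2$, identity (5) is a form of B\l ocki's formula [B], and the idea of proving it by a small shift of the functions is also taken from him. The recurrence is solved by the familiar inversion of power series which leads from Chern classes to Segre classes.

The word ``smooth'' could also be read as a condition on the set $E_J$ alone. The same recurrence covers this reading, as we show at the end of the note.

\proclaim Theorem 2. Formula (4) remains true if $E_J$ is only assumed to be a $C^1$ submanifold of real codimension at least $|J|-1$. On the right hand side we integrate over the part of $E_J$ where $\delta^c_J\ne0$.

\noindent The condition on the codimension cannot be omitted, as the example $u_1=u_2=|z|^2$ shows.

\bigskip

Let us recall what we need about products of currents; see [BT] and [D, Chapter III, \S3]. For continuous psh functions $v_1,\dots,v_n$, the positive current $dd^cv_1\wedge\cdots\wedge dd^cv_n$ is defined by repeated use of the rule $dd^cv\wedge T=dd^c(vT)$. The product is local, symmetric, and additive in each $v_i$. Thus it extends multilinearly to functions which are locally differences of continuous psh functions, and its coefficients are still measures. A factor $dd^cv_i$ with $v_i\in C^2$ acts as ordinary multiplication by a continuous form, so it commutes with restriction to Borel sets. We will use two standard properties, both for continuous psh functions.
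\smallskip
\item{(A)} The product $dd^cv_1\wedge\cdots\wedge dd^cv_n$ is weakly continuous under locally uniform convergence of the $v_i$.
\item{(B)} (Chern-Levine-Nirenberg inequality.) The mass of $(dd^cv)^n$ on a ball $B(a,r)$ is at most $C_N\,r^{2N-2n}\sup_{B(a,2r)}|v|^n$.
\smallskip

Formula (4) is an equality between measures carried by $E_J$, so it is enough to prove it near each point of $E_J$. (The right hand side then has locally finite mass in $E$, because the left hand side does.) On a small ball $U$ about such a point, we have $u_i<u$ for $i\notin J$. We discard these functions and relabel the others, in order, as $u_0,\dots,u_k$, where $k=|J|-1$. If $k=0$, then $u=u_0$ on $U$ and there is nothing to prove, so let $k\ge1$. From now on we work in $U$ and write
$$\omega:=dd^cu,\qquad\omega_j:=dd^cu_j,\qquad\rho_j:=u_0-u_j,\qquad P:=(\omega-\omega_1)\wedge\cdots\wedge(\omega-\omega_k).$$
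Since $u_{j-1}-u_j=\rho_j-\rho_{j-1}$ and $\rho_0=0$, we have
$$S:=E_J\cap U=\{\rho_1=\cdots=\rho_k=0\},\qquad\delta^c_J=d^c\rho_1\wedge\cdots\wedge d^c\rho_k.$$
We also fix $\psi=C|z|^2$, with $C$ so large that every $u_j+\psi$ is psh on $U$. Then $v:=u+\psi$ is psh and Lipschitz.

\proclaim Lemma 1. If $S$ is a $C^1$ submanifold of codimension at least $k$, then $\omega^n|_S=0$ for $0\le n<k$.

\noindent{\it Proof. } Let $K\subset S$ be compact. Applying (B) to $v-v(a)$, we see that $(dd^cv)^n$ has mass $O(r^{2N-n})$ on $B(a,r)$, uniformly for $a\in K$. We can cover $K$ by $O(r^{k-2N})$ such balls, so the mass on $K$ is $O(r^{k-n})$. Letting $r\to0$ gives $(dd^cv)^n|_S=0$ for all $n<k$. The lemma follows on expanding $\omega^n=(dd^cv-dd^c\psi)^n$.

\bigskip

For $\epsilon>0$, choose a smooth convex function $\chi_\epsilon$ on ${\bf R}$ with $\chi_\epsilon(t)=0$ for $t\le\epsilon$ and $\chi_\epsilon(t)=t-2\epsilon$ for $t\ge3\epsilon$. The next lemma, which contains (5), requires no assumption on $S$.

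\proclaim Lemma 2. We have $(\omega-\omega_0)\wedge P=0$, and
$$P=\lim_{\epsilon\to0}\,dd^c\chi_\epsilon(\rho_1)\wedge\cdots\wedge dd^c\chi_\epsilon(\rho_k).\eqno(6)$$

\noindent{\it Proof. } Put $w_j:=\chi_\epsilon(u-u_j)$ for $0\le j\le k$. Since $0\le\chi'_\epsilon\le1$, the convex function $s+\chi_\epsilon(t-s)$ is nondecreasing in both $s$ and $t$. Taking $s=u_j+\psi$ and $t=v$, we see that $u_j+\psi+w_j$ is psh. It converges uniformly to $v$ as $\epsilon\to0$. By (A) and multilinearity, any product of the currents $dd^cw_j$ therefore converges to the corresponding product of the $\omega-\omega_j$.

Now $w_j$ vanishes in a neighborhood of each point where $u=u_j$. Every point is of this kind for some $j$, so $dd^cw_0\wedge\cdots\wedge dd^cw_k=0$. In the limit this is the first assertion. The second is the limit of the identity
$$dd^cw_1\wedge\cdots\wedge dd^cw_k=dd^c\chi_\epsilon(\rho_1)\wedge\cdots\wedge dd^c\chi_\epsilon(\rho_k).$$
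To check this identity, consider first a point where $u=u_j$ for some $j\ge1$. There $\rho_j\le0$, so both sides vanish nearby. Near any other point we have $u=u_0$, and thus $w_j=\chi_\epsilon(\rho_j)$ for all $j$.

\proclaim Lemma 3. If $E_J$ is smooth, then it has an orientation for which $P|_S=\delta^c_J\wedge[S]$, and this current is positive.

\noindent{\it Proof. } Take local real coordinates $(x,y)\in{\bf R}^k\times{\bf R}^{2N-k}$ with $x_j=\rho_j$, and substitute
$$dd^c\chi_\epsilon(\rho_j)=\chi''_\epsilon(x_j)\,d\rho_j\wedge d^c\rho_j+\chi'_\epsilon(x_j)\,dd^c\rho_j$$
into (6). Each term of the product is a continuous form, independent of $\epsilon$, multiplied by $f_1(x_1)\cdots f_k(x_k)$, where each $f_j$ is $\chi''_\epsilon$ or $\chi'_\epsilon$. As $\epsilon\to0$, the measure $\chi''_\epsilon(t)\,dt$ tends to the unit mass at $0$, and $\chi'_\epsilon(t)\,dt$ tends to Lebesgue measure on $(0,\infty)$. The variables are separated, so $f_1(x_1)\cdots f_k(x_k)\,dx\,dy$ tends to the product of these limits with $dy$. This product is carried by $S=\{x=0\}$ if every $f_j$ is $\chi''_\epsilon$, and otherwise it puts no mass on $S$. Hence
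$$P|_S=\lim_{\epsilon\to0}\,\bigwedge_{j=1}^k\chi''_\epsilon(\rho_j)\,d\rho_j\wedge d^c\rho_j.$$
This current is positive, because $d\rho_j\wedge d^c\rho_j=2i\,\partial\rho_j\wedge\bar\partial\rho_j$. The forms $\bigwedge_j\chi''_\epsilon(x_j)\,dx_j$ converge, in the sense of measures, to the current of integration over $S$ oriented by its defining functions. So the limit above is $\pm\delta^c_J\wedge[S]$, with a sign depending only on $k$, and we absorb this sign into the orientation.

\bigskip

\noindent{\bf Proof of Theorem 1. } Put $T_n:=\omega^n|_S$. By Lemma 1, $T_n=0$ for $n<k$. The difference $P-\omega^k$ is a combination of lower powers of $\omega$ with continuous forms as coefficients, so Lemma 3 gives
$$T_k=P|_S=\delta^c_J\wedge[S].$$
We claim that, as formal power series in $t$,
$$(1-t\omega_0)\wedge\cdots\wedge(1-t\omega_k)\wedge\sum_{n\ge0}t^nT_n=t^kT_k.\eqno(7)$$
The coefficients of $t^n$ agree for $n\le k$, since $T_0=\cdots=T_{k-1}=0$. For $n>k$, the coefficient on the left is the restriction to $S$ of
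$$\omega^{n-k-1}\wedge(\omega-\omega_0)\wedge\cdots\wedge(\omega-\omega_k),$$
which is zero by Lemma 2. This proves (7). The forms $\omega_j$ commute, and by (3),
$$\bigwedge_{j=0}^k(1+t\omega_j+t^2\omega_j^2+\cdots)=\sum_{q\ge0}t^q\sigma^q_J.$$
Multiplying (7) by this series gives $T_n=\sigma_J^{n-k}\wedge T_k$, which is (4). Substituting (4) into (1), we obtain $(\star)$.

\bigskip

\noindent{\bf Proof of Theorem 2. } Let $Z$ be the closed subset of $S$ where $d\rho_1,\dots,d\rho_k$ are dependent, or equivalently, where $\delta^c_J=0$. Theorem 1 applies on $U-Z$, so we must show that $\omega^n|_Z=0$ for all $n$. The proof of (7) used only Lemmas 1 and 2, so we still have $T_n=\sigma_J^{n-k}\wedge T_k$. Also $T_k=(dd^cv)^k|_S$, by Lemma 1. Thus we may assume $k\le N$, and it suffices to show that the trace measure $\mu:=(dd^cv)^k\wedge(dd^c|z|^2)^{N-k}$ vanishes on $Z$.

Fix $a\in Z$. As $r\to0$, the psh functions $v_r(z):=(v(a+rz)-v(a))/r$ converge locally uniformly to the maximum $L$ of the differentials of the $u_j+\psi$ at $a$. Since $a\in Z$, we may write $L$ as a linear function plus $F(l_1,\dots,l_{k-1})$, with $F$ convex and the $l_i$ real linear forms. If $F$ is smooth, then $dd^cF(l)=\sum_{i=1}^{k-1}d(\partial_iF(l))\wedge d^cl_i$ has vanishing $k$-th power. Mollifying $F$ and using (A), we get $(dd^cL)^k=0$ in general. By (A) again,
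$$r^{k-2N}\mu(B(a,r))=\int_{B(0,1)}(dd^cv_r)^k\wedge(dd^c|z|^2)^{N-k}\longrightarrow0.$$
Finally, a Radon measure which satisfies $\mu(B(a,r))=o(r^s)$ at every point of a Borel set of finite $s$-dimensional Hausdorff measure vanishes on that set [Mt, Theorem 6.9]. We apply this with $s=2N-k$ to the compact subsets of $Z$, and conclude that $\mu(Z)=0$.

\bigskip
\bigskip
\centerline{\bf References}
\bigskip

\item{[BM]} E. Bedford and S. Ma`u, Complex Monge-Amp\`ere of a maximum, {\it Proc. A.M.S.} {\bf 136} (2008), 95--101; arXiv:math/0607609.

\item{[BT]} E. Bedford and B.A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation, {\it Invent. Math.} {\bf 37} (1976), 1--44.

\item{[B]} Z. B\l ocki, Equilibrium measure of a product subset of ${\bf C}^n$, {\it Proc. A.M.S.} {\bf 128} (2000), 3595--3599.

\item{[D]} J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, online book, Institut Fourier, Grenoble, 2012.

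\item{[HM]} J. Hart and S. Ma`u, Lelong classes of plurisubharmonic functions on an affine variety, arXiv:1806.10780.

\item{[Mt]} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bye
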